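# A short proof of the Liu–Lin–Shao theorem on the largest sample correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Lin and Shao proved a Gumbel limit law for two high-dimensional independence statistics, together with an approximation error $O((\log n)^{5/2}/\sqrt n)$ when $p\asymp n^\alpha$ and $\alpha>3/4$. We give a short proof under the same moment assumptions. It quotes only the one-dimensional Berry–Esseen theorem and Bernstein's inequality. The proof also lowers the error to $O((\log n)^{3/2}/\sqrt n)$ and extends it to $\alpha\ge 1/2$. This range is optimal for their Gumbel approximation.

## 1. Results

Let $X_{ki}$, $k\le n$, $i\le p$, be independent copies of a nondegenerate real random variable $X$. Let $Y_i=(X_{1i},\dots,X_{ni})$ be the $i$th column. A prime denotes an independent copy, and $|\cdot|$ is the Euclidean norm.

Fix $d\ge1$ and split $\{1,\dots,n\}$ into the blocks $I_m=\{k:(m-1)n/d<k\le mn/d\}$, $1\le m\le d$. For $x\in\mathbb R^n$ put $\bar x=n^{-1}\sum x_k$ and $\sigma(x)^2=n^{-1}\sum(x_k-\bar x)^2$. Define
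$$
S(x,y)=\sqrt{\frac dn}\Big(\sum_{k\in I_m}x_ky_k\Big)_{m\le d},\qquad
R(x,y)=\frac{S(x-\bar x,\,y-\bar y)}{\sigma(x)\sigma(y)},\qquad
M=\max_{i<j}|R(Y_i,Y_j)|,
$$
with $R=0$ if the denominator vanishes.

For $d=1$ we have $M^2=n\widetilde L_n^2$, where $\widetilde L_n$ is the largest absolute Pearson correlation. For $d=2$, $M^2-4\log p$ is the statistic $\mathcal W_n$ of Liu, Lin and Shao [8]. Their two moment hypotheses, for a fixed $\alpha>0$, are
$$
x^{1+2\alpha}\,P\big(|XX'|\ge\sqrt{x\log x}\big)\to0\quad(x\to\infty), \tag{H1}
$$
$$
E|X|^{3+4\alpha}<\infty. \tag{H2}
$$
Let $G=(G_1,\dots,G_d)$ be standard Gaussian, and write
$$
N=\binom p2,\qquad q(t)=P(|G|>t),\qquad \Delta_n=\sup_{t\in\mathbb R}\big|P(M\le t)-e^{-Nq(t)}\big|.
$$

**Theorem 1.** *Let $2\le p=O(n^\alpha)$.*

*(a) If (H1) holds and $p\to\infty$, then $\Delta_n\to0$.*

*(b) If (H2) holds, then* $\displaystyle \Delta_n=O\Big(\frac{(\log n)^{3/2}}{\sqrt n}+\frac{\log p}{p}\Big)$.

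**Corollary 2.** *Let $c_1n^\alpha\le p\le c_2n^\alpha$ with $c_1,c_2>0$.*

*(i) Under (H1), for every real $y$,*
$$
P(\mathcal W_n\le y)\to\exp(-\tfrac12e^{-y/2}),\qquad
P(n\widetilde L_n^2-4\log p+\log\log p\le y)\to\exp\big(-e^{-y/2}/\sqrt{8\pi}\big).
$$

*(ii) Under (H2) with $\alpha\ge1/2$, both*
$$
\sup_y\big|P(\mathcal W_n\le y)-\exp(-\tfrac12e^{-y/2})\big|
\quad\text{and}\quad
\sup_y\big|P(n\widetilde L_n^2\le y)-e^{-NP(\chi^2(1)\ge y)}\big|
$$
*are $O((\log n)^{3/2}/\sqrt n)$.*

*(iii) Under (H2) with $\alpha<1/2$, the first supremum is at least $cn^{-\alpha}$ for some $c>0$ and all large $n$.*

### Previous work

For $p$ proportional to $n$, Jiang [5] proved the limit law of $\widetilde L_n$ assuming more than 30 moments. Zhou [11] weakened this to $x^6P(|XX'|\ge x)\to0$. Theorems 1.1 and 1.2 of [8], the main results of that paper, are statements (i) and (ii), the latter with $\alpha>3/4$ and $(\log n)^{5/2}$.

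Li, Liu and Rosalsky [6] and Li, Qi and Rosalsky [7] found necessary and sufficient conditions for Jiang's limit when $p\asymp n$. Cai and Jiang [3] and Shao and Zhou [10] treated much larger $p$ under exponential-type moments, and [10, Remark 2.2] mentions a rate in that setting without proof. Heiny, Mikosch and Yslas [4] obtained point process convergence from precise large deviation theorems. For $p\asymp n^\alpha$ they assume $E|X|^{2+4\alpha}<\infty$, which is stronger than (H1). I know of no proof of the rate under (H2) other than the original one.

### What is new

The proof in [8] passes through two intermediate theorems, five propositions and five lemmas. It uses the Chen–Stein theorem, Sakhanenko's moderate deviation theorem, and a vector Fuk–Nagaev inequality derived from an inequality of Einmahl and Li. None of these is invoked here.

Instead we fix one column and prove a single tail estimate for the resulting weighted sum. That estimate does three jobs.

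1. Its average over the fixed column gives the probability of one exceedance.
2. Its supremum controls the dependence between exceedances.
3. It removes the sample means and variances. They shift the threshold by at most the larger of two quantities, each depending on *one* column. Each of these is constant once its column is fixed.

The third point is the main simplification, and it allows the wider range of $\alpha$.

Several devices are borrowed. Exponential tilting goes back to Cramér. Conditioning on a column appears, for example, in [3]. The cutoff for products, and the coordinate replacement at the end of Lemma 3, are ideas from [8]. Lemma 4 is in the spirit of Boppana and Spencer [1].

### The two quoted results

Let $W_k$ be independent and centred, with $V=\sum EW_k^2$.

- *Berry–Esseen* [9, Chapter 5]. If $V>0$, the Kolmogorov distance between $\sum W_k$ and the centred normal law of variance $V$ is at most $CV^{-3/2}\sum E|W_k|^3$, with $C$ absolute.
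- *Bernstein* [2, Chapter 2]. If $|W_k|\le L$, then $P(|\sum W_k|>x)\le2\exp\big(-x^2/(2V+2Lx/3)\big)$ for $x>0$.

## 2. Two lemmas

We first record two elementary facts. The density $f(v)=c_dv^{d-1}e^{-v^2/2}$ of $|G|$ is at least $e^{-3/2}f(t)$ on $[t,t+1/T]$, whenever $T\ge1$ and $0\le t\le T$. Hence
$$
f(t)\le5Tq(t)\quad(0\le t\le T),\qquad\text{so}\qquad
\Big|\log\frac{q(t_1)}{q(t_2)}\Big|\le5T|t_1-t_2|\quad(t_1,t_2\le T). \tag{1}
$$
Also,
$$
|e^{-\theta\lambda}-e^{-\lambda}|\le|\theta-1|\qquad(\theta,\lambda\ge0). \tag{2}
$$
This follows from convexity if $\theta\le1$, and from $\lambda e^{-\lambda}\le1$ if $\theta\ge1$.

For $B\ge1$ define
$$
w(u)=|u|^3e^{|u|}\mathbf 1_{\{|u|\le B\}}+u^2\mathbf 1_{\{|u|>B\}}.
$$

**Lemma 3.** *Let $T,B\ge1$, and let $\xi_1,\dots,\xi_n$ be independent and centred with finite variances. Put $S_m=\sum_{k\in I_m}\xi_k$, $S=(S_1,\dots,S_d)$ and $K=\{\max_k|T\xi_k|\le B\}$. There is $\eta_0>0$ such that, if*
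$$
T^2\sum_m|ES_m^2-1|+\sum_kEw(T\xi_k)\le\eta\le\eta_0,
$$
*then*
$$
P(|S|>t,\,K)=(1+O(\eta))\,q(t)\qquad\text{for all }t\le T.
$$
*Both $\eta_0$ and the implied constant depend only on $d$.*

*Proof.* Since $w(u)\ge1$ for $|u|>B$, we have $P(K^c)\le\eta$. This settles $t<0$. Let $0\le t\le T$, and first take $d=1$.

Put $\theta=t/T$, $u_k=T\xi_k$, $v_k=Eu_k^2$ and $\beta_k=Ew(u_k)$. Splitting at $|u_k|=1$ gives $v_k\le\beta_k^{2/3}+\beta_k$, so $v_k^2=O(\beta_k)$. The function $g(u)=e^{\theta u}\mathbf 1_{\{|u|\le B\}}$ satisfies
$$
g=1+\theta u+\tfrac12\theta^2u^2+O(w),\quad ug=u+\theta u^2+O(w),\quad u^2g=u^2+O(w),\quad |u|^3g\le w. \tag{3}
$$
For $|u|\le1$ this is Taylor's formula. For $|u|>1$, each term is at most $w(u)$ in absolute value.

Since $\sum v_k=T^2+O(\eta)$, the first relation gives
$$
z:=\prod_kEg(u_k)=\prod_k\exp\big(\tfrac12\theta^2v_k+O(\beta_k)\big)=e^{t^2/2+O(\eta)}.
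$$
Let $Q$ be the probability measure with density $z^{-1}\prod g(u_k)=z^{-1}e^{tS}\mathbf 1_K$. Under $Q$ the $u_k$ are independent. By (3), $u_k$ then has mean $\theta v_k+O(\beta_k)$, variance $v_k+O(\beta_k)$ and third absolute moment $O(\beta_k)$. Thus
$$
E_QS=t+O(\eta/T),\qquad \operatorname{Var}_QS=1+O(\eta/T^2),\qquad \sum_kE_Q|\xi_k-E_Q\xi_k|^3=O(\eta/T^3).
$$
By Berry–Esseen, the law of $S$ under $Q$ is within Kolmogorov distance $O(\eta/T)$ of that of $t+G_1$. The function $v\mapsto e^{-tv}\mathbf 1_{\{v>t\}}$ has total variation at most $2e^{-t^2}$, and its mean at $t+G_1$ is $e^{-t^2/2}P(G_1>t)$. Integration by parts therefore gives
$$
P(S>t,\,K)=z\,E_Q[e^{-tS};S>t]=e^{O(\eta)}\Big(P(G_1>t)+O\big(\eta e^{-t^2/2}/T\big)\Big).
$$
By (1), this equals $(1+O(\eta))P(G_1>t)$. Adding the same estimate for $-S$ proves the case $d=1$.

For general $d$, write $K=\bigcap K_m$ according to the blocks. We have shown that
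$$
P(S_m^2>v,\,K_m)=(1+O(\eta))P(G_m^2>v)\qquad\text{for all real }v\le T^2.
$$
In $P(\sum S_m^2>t^2,\bigcap K_m)$, take the blocks one at a time. Condition on the other coordinates, replace $S_m$ by an independent $G_m$, and drop $K_m$. The conditional threshold is at most $T^2$, so each of the $d$ replacements costs a factor $1+O(\eta)$. ∎

**Lemma 4.** *Let $Y_1,\dots,Y_p$ be independent. For $i\ne j$, let $A_{ij}=A_{ji}$ be an event determined by $(Y_i,Y_j)$, with $P(A_{ij})=\kappa$ and $P(A_{ij}\mid Y_i)\le\rho$ almost surely. Then*
$$
\big|P(\text{no }A_{ij}\text{ occurs})-e^{-N\kappa}\big|\le\min(2p\rho,\;p^3\rho^2).
$$

*Proof.* List the $N$ events in any order, and let $f_l$ be the probability that none of the first $l$ occurs. Let $A$ be the $l$th event, and $F$ the event that no earlier one occurs. Let $H\supset F$ be the event that no earlier one with indices disjoint from those of $A$ occurs. Since $H$ is independent of $A$,
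$$
f_l-(1-\kappa)f_{l-1}=\kappa P(F)-P(A\cap F)=P\big(A\cap(H\setminus F)\big)-\kappa P(H\setminus F).
$$
The set $H\setminus F$ is covered by at most $2(p-2)$ events sharing an index with $A$. Each has probability $\kappa\le\rho$. Conditioning on the shared variable shows that each meets $A$ with probability at most $\kappa\rho$. So both terms on the right lie in $[0,2(p-2)\kappa\rho]$.

As $|e^{-\kappa}-(1-\kappa)|\le\kappa\rho$, the errors $D_l=|f_l-e^{-l\kappa}|$ satisfy
$$
D_0=0,\qquad D_l\le(1-\kappa)D_{l-1}+2p\rho\kappa.
$$
By induction, $D_N\le2p\rho\min(1,N\kappa)$, which gives the claim. ∎

## 3. Proof of Theorem 1

We prove (a) and (b) together. Throughout, $n$ is large. Constants depend only on $d$, $\alpha$, the law of $X$ and the constant in $p=O(n^\alpha)$.

Put $s=2+3\alpha$ in case (a) and $s=3+4\alpha$ in case (b). Then $E|X|^s<\infty$. To see this in case (a), choose $c>0$ with $P(|X'|\ge c)>0$. By independence, (H1) gives $P(c|X|\ge\sqrt{x\log x})=o(x^{-1-2\alpha})$, so all moments of order below $2+4\alpha$ are finite.

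Fix the constants
$$
r=\min(s,3),\qquad \delta=\frac{\alpha}{4s}<\frac1{12},\qquad \varepsilon=\frac{\delta(r-2)}2,
$$
and set
$$
b=n^{1/2-\delta},\qquad B=\varepsilon\log n,\qquad T=\sqrt{(4\alpha+4)\log n},\qquad h=T\sqrt{d/n}.
$$

### Step 1. Truncation

Condition on the event that all $|X_{ki}|\le b$. The entries remain i.i.d., and every probability changes by at most $npP(|X|>b)$. Then standardize the entries, which leaves $M$ unchanged. The conditional mean and variance converge to those of $X$, so the new entries are copies of a variable $Z=Z_n$ with
$$
EZ=0,\qquad EZ^2=1,\qquad E|Z|^s=O(1),\qquad \|Z\|_\infty=O(b).
$$
From now on $Y_i$ denotes the new columns. Let $K_{ij}$ be the event that $h|(Y_i)_k(Y_j)_k|\le B$ for all $k$.

If $\hat X$ denotes the conditioned variable, then $|ZZ'|=O(|\hat X\hat X'|+b)$. Since $B/h\asymp\sqrt{n\log n}$, there is a constant $\gamma\in(0,1)$ such that
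$$
P(h|ZZ'|>B)\le2P\big(|XX'|\ge\gamma\sqrt{n\log n}\big).
$$
The total cost of conditioning and of imposing all the $K_{ij}$ is at most
$$
J:=npP(|X|>b)+np^2P(h|ZZ'|>B)=
\begin{cases}o(1)&\text{in case (a)},\\ O(n^{-1/2})&\text{in case (b)}.\end{cases} \tag{4}
$$
Indeed, the first term is $O(n^{1+5\alpha/4-s/2})$ by Markov's inequality. For the second, use (H1) at $x=\gamma^2n$ in case (a), and $E|XX'|^s<\infty$ in case (b).

### Step 2. One column

For $x\in\mathbb R^n$ put $\mu(x)=n^{-1}\sum_m\big|\sum_{k\in I_m}x_k\big|$, and define
$$
a(x)=\sum_m\Big|\frac dn\sum_{k\in I_m}x_k^2-1\Big|+\sqrt n\,\mu(x)^2,\qquad
\eta(x)=T^2a(x)+\sum_kEw(hx_kZ).
$$
Call $x$ *regular* if $a(x)\le T^{-3}$ and $\max_k|x_k|\le\|Z\|_\infty$. The columns satisfy the second condition almost surely. We need three estimates.

*Irregular columns are rare.* Write $Y_1=(Z_1,\dots,Z_n)$ and note that $EZ^4=O(b^2)$. By Bernstein's inequality, outside an event of probability $O(e^{-cn^\delta})$, every block satisfies
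$$
\Big|\sum_{k\in I_m}(Z_k^2-1)\Big|\le n^{1-\delta/2},\qquad \Big|\sum_{k\in I_m}Z_k\Big|\le n^{1/2+\delta}.
$$
These bounds give $a(Y_1)=O(n^{-\delta/2})$. Thus
$$
P(Y_1\text{ is not regular})=O(e^{-cn^\delta}). \tag{5}
$$

*On regular columns $\eta$ is small.* We have $w(u)\le Be^B|u|^r$ for all $u$, and $\sum x_k^2\le2n$ for regular $x$. Hence
$$
\sum_kEw(hx_kZ)=O\big(Be^B(hb)^{r-2}nh^2\big)=O(n^{-\varepsilon+o(1)}),
$$
and so
$$
\eta(x)\le2/T\qquad\text{for every regular }x. \tag{6}
$$

*The average of $\eta$.* Put $\bar\eta=E[\eta(Y_1);\,Y_1\text{ regular}]$. Then
$$
\bar\eta=\begin{cases}o(1)&\text{in case (a)},\\ O(T^3/\sqrt n)+o(1/p)&\text{in case (b)}.\end{cases} \tag{7}
$$
Case (a) follows from (6). In case (b) we have $w(u)\le e|u|^3+e^B|u|^s$ and $e^Bh^{s-3}=n^{\varepsilon-2\alpha+o(1)}\to0$. Therefore
$$
nEw(hZZ')=O(nh^3)=O(T^3/\sqrt n).
$$
Also $EZ^4=O(1+b^{4-s})=O(1+n^{1/2-2\alpha})$, so computing second moments gives
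$$
Ea(Y_1)=O\big(\sqrt{EZ^4/n}\big)=O(n^{-1/2}+n^{-1/4-\alpha}).
$$
Since $p=O(n^\alpha)$, these two bounds prove (7).

### Step 3. Two columns

Fix $0\le t\le T-1$. All estimates below are uniform in $t$. Write $S_{ij}=S(Y_i,Y_j)$ and $R_{ij}=R(Y_i,Y_j)$.

For regular $x$, (6) allows us to apply Lemma 3 to $\xi_k=\sqrt{d/n}\,x_k(Y_2)_k$, with $\eta=\eta(x)$. Combined with (1), this gives the key estimate
$$
P\big(|S_{12}|>t+\tau,\;K_{12}\,\big|\,Y_1=x\big)=q(t)\big(1+O(\eta(x))\big)\qquad\text{for }|\tau|\le2Ta(x). \tag{8}
$$
Here we used $|\tau|\le1$ and $T|\tau|\le2\eta(x)$.

Next we compare $R$ with $S$. Let $x,y$ be regular and put $a^*=\max(a(x),a(y))$. We have $|\bar x|\le\mu(x)$ and $|\sigma(x)^2-1|\le a(x)$. Centring changes each sum $\sum_{k\in I_m}x_ky_k$ by at most $3n\mu(x)\mu(y)\le3\sqrt n\,a^*$. Consequently
$$
|\sigma(x)\sigma(y)-1|\le a^*,\qquad |\sigma(x)\sigma(y)R(x,y)-S(x,y)|\le3d\,a^*.
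$$
As $T\ge3d$, it follows that
$$
|R|>t\ \Longrightarrow\ |S|>t-2Ta^*,\qquad\quad |R|\le t\ \Longrightarrow\ |S|\le t+2Ta^*. \tag{9}
$$

Define
$$
A_{ij}=\{Y_i,Y_j\text{ regular}\}\cap K_{ij}\cap\{|R_{ij}|>t\},
$$
and let $\widetilde A_{12}$ be $A_{12}$ with $S_{12}$ in place of $R_{12}$. Since $a^*$ equals one of $a(x)$ and $a(y)$, (9) shows that
$$
A_{12}\,\triangle\,\widetilde A_{12}\subset\bigcup_{i=1,2}\Big(\{Y_i\text{ regular}\}\cap K_{12}\cap\big\{t-2Ta(Y_i)<|S_{12}|\le t+2Ta(Y_i)\big\}\Big).
$$
In the $i$th event on the right, condition on $Y_i$. Both endpoints are then constants. Subtracting two instances of (8) shows that the event has probability $O(\bar\eta\,q(t))$.

By (5), and (8) with $\tau=0$,
$$
P(\widetilde A_{12})=q(t)(1+O(\bar\eta))+O(e^{-cn^\delta}).
$$
Since $q(t)\ge q(T)=n^{-2\alpha-2+o(1)}$, we conclude that
$$
\kappa:=P(A_{12})=q(t)\big(1+O(\bar\eta+1/n)\big). \tag{10}
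$$

Finally, (9) shows that on $A_{12}$ we have $|S_{12}|>t-2T^{-2}$. The event $A_{12}$ also requires $K_{12}$ and the regularity of $Y_1$. So Lemma 3 and (1) give a constant $C_0$, independent of $t$ and $n$, with
$$
P(A_{12}\mid Y_1)\le\rho:=C_0\,q(t). \tag{11}
$$

### Step 4. All columns

If all columns are regular and all $K_{ij}$ hold, then $M\le t$ exactly when no $A_{ij}$ occurs. Apply Lemma 4 with (10) and (11), and use (2) to replace $\kappa$ by $q(t)$. Accounting for (4) and (5), we obtain, for the original data and $0\le t\le T-1$,
$$
\big|P(M\le t)-e^{-Nq(t)}\big|\le\min\big(2C_0\,p\,q(t),\;C_0^2p^3q(t)^2\big)+O(J+\bar\eta+1/n). \tag{12}
$$

Choose $t_0>0$ with $Nq(t_0)=\log p$. Since $Nq(T-1)\le n^{-2+o(1)}$, we have $t_0<T-1$. On $[t_0,T-1]$ we have $p\,q(t)=O(\log p/p)$.

Both $P(M\le t)$ and $e^{-Nq(t)}$ are nondecreasing with values in $[0,1]$. The second equals $1/p$ at $t_0$ and is at least $1-1/n$ at $T-1$. Extending the bound from $[t_0,T-1]$ to all real $t$ therefore costs at most $1/p+1/n$. Hence
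$$
\Delta_n=O\Big(\frac{\log p}{p}+J+\bar\eta+\frac1n\Big).
$$
Both parts of Theorem 1 now follow from (4) and (7). ∎

## 4. Proof of Corollary 2

*Parts (i) and (ii).* If $\alpha\ge1/2$, then $\log p/p=O(\log n/\sqrt n)$, so Theorem 1(b) gives $\Delta_n=O((\log n)^{3/2}/\sqrt n)$. It remains to compute $Nq(t)$.

For $d=2$ we have $q(t)=e^{-t^2/2}$ when $t\ge0$. Put $\lambda=\frac12e^{-y/2}$. If $y\ge-4\log p$ and $t=\sqrt{4\log p+y}$, then $Nq(t)=(1-1/p)\lambda$. By (2),
$$
|P(\mathcal W_n\le y)-e^{-\lambda}|\le\Delta_n+1/p.
$$
The same bound holds for $y<-4\log p$, where the probability is $0$ and $e^{-\lambda}\le e^{-p^2/2}$. This proves both statements about $\mathcal W_n$.

For $d=1$, the second supremum in (ii) is exactly $\Delta_n$. For fixed $y$ and $t=\sqrt{4\log p-\log\log p+y}$, the relation $q(t)\sim\sqrt{2/\pi}\;t^{-1}e^{-t^2/2}$ gives $Nq(t)\to e^{-y/2}/\sqrt{8\pi}$. This proves the limit law for $\widetilde L_n$.

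*Part (iii).* Take $d=2$, fix $y$, and put $t=\sqrt{4\log p+y}$. Then $t\le T-1$ for large $n$, and $q(t)=2\lambda/p^2$. Since $\alpha<1/2$, (4) and (7) give $J+\bar\eta+1/n=o(1/p)$. Also $e^{-(1-1/p)\lambda}-e^{-\lambda}\ge\lambda e^{-\lambda}/p$. The second bound in (12) thus yields
$$
P(\mathcal W_n\le y)-e^{-\lambda}\ge\frac{\lambda e^{-\lambda}-4C_0^2\lambda^2-o(1)}{p}.
$$
Choose $y$ so large that $\lambda e^{-\lambda}>4C_0^2\lambda^2$. ∎
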